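\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nm}[1]{\lVert #1\rVert_\alpha}

\begin{document}
\title{A Short Proof That Maximal $\alpha$-Leakage\\ Is a Channel Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liao, Kosut, Sankar, and Calmon proved that maximal $\alpha$-leakage
is the Arimoto capacity of order $\alpha$ when $1<\alpha\le\infty$,
and is mutual information when $\alpha=1$. We give a shorter,
self-contained proof. For the upper bound, we assign to each value of
the guessed feature the input letter that suits the adversary best.
For the lower bound, we draw any desired input distribution from the
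true one by rejection sampling, and replace each rejected sample by
uniform noise. Each bound then follows from one chain of inequalities,
valid for all $1<\alpha\le\infty$ at once. Neither uses a tilted
distribution, a data processing inequality, or an approximation of
input distributions by shattering.
\end{abstract}

\section{Introduction and Overview}
Releasing data $Y$ that depends on private data $X$ can help an
adversary to guess features of $X$. Since the data curator seldom knows
which feature is at risk, it is natural to measure leakage by the worst
case over all randomized functions $U$ of $X$. Issa et al.\
\cite{Issa} took this approach with the probability of a correct guess
as the score, and obtained \emph{maximal leakage}. Liao et al.\
\cite{Liao} replaced the score by a power of that probability, and
obtained the family called \emph{maximal $\alpha$-leakage}. Their main
result \cite[Thm.~2]{Liao} evaluates the supremum over $U$: for
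$\alpha>1$ it is the Arimoto capacity of the channel from $X$ to $Y$.
Thus the leakage is a maximum over all input distributions, although
its definition keeps the distribution of $X$ fixed. The measure has
since been generalized \cite{Gilani,GilaniJ,KurriJ} and reinterpreted
\cite{Zarrabian,Kamatsuka}.

The original proof finds the optimal guessing strategy from the
Karush--Kuhn--Tucker conditions. For the upper bound, it passes from
Arimoto to Sibson mutual information by tilting, and invokes the data
processing inequality for the latter. For the lower bound, it uses
\emph{shattering}, a device from \cite{Issa} that splits every letter
of $X$ into several values of $U$. The case $\alpha=\infty$ is quoted
from \cite{Issa}.

The simplest earlier proof that we know of is the case $\beta=1$ of the
argument of Gilani et al.\ \cite[Thm.~1]{Gilani}, which is written for
$1<\alpha<\infty$. Its upper bound applies Jensen's inequality to the
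tilted distribution of $U$. Its lower bound splits each letter $x$ into
$m_x$ equal pieces, which produces the Sibson information of the input
distribution proportional to
\begin{equation}\label{eq:shatter}
 m_x^{1-\alpha}P_X(x)^\alpha .
\end{equation}
One must then choose the integers $m_x$ jointly so that
\eqref{eq:shatter} approaches the desired distribution, and appeal to
continuity. This step is routine and is left implicit there, but it is
needed: \eqref{eq:shatter} gives only countably many distributions, all
of full support.

\subsection{Contributions and Organization}
The theorem is due to \cite{Liao}. Our contribution is a proof with two
steps.
\begin{itemize}
\item \emph{Selection.} Given the adversary's strategy, we replace $X$
by its most favorable value as a function of $U$. H\"older's
inequality then gives the upper bound directly from the operational
definition.
\item \emph{Erasure.} We let $U$ equal $X$ on an event conditioned on
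which $X$ has \emph{exactly} the desired distribution, and let $U$ be
uniform noise otherwise. The noise alphabet size is the only parameter,
and its effect is one explicit error term. This replaces the choice of
the integers in \eqref{eq:shatter} and the approximation argument, and
it is the larger of the two savings.
\end{itemize}
Both steps include $\alpha=\infty$, so the formula of \cite{Issa} for
maximal leakage is proved along the way.

Both steps also have precedents. Bounding an average over $X$ by its
largest term is the converse argument for maximal leakage \cite{Issa},
and a best input is selected for each secret value in the study of
statistic maximal leakage \cite{Wang}. The closest precedent for the
erasure step is due to Kurri et al.\ \cite[proof of Thm.~1]{Kurri}, who
keep one letter of $X$ and make all others negligible by shattering
them, in order to characterize R\'enyi divergence of order $\infty$. We
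keep a scaled copy of a whole distribution in place of one letter,
using von Neumann's rejection sampling. Related ideas are the
cancellation of the prior by a gain function \cite{Alvim} and the
simulation of gain functions by randomized functions
\cite[Thm.~2]{Saeidian}.

Sec.~\ref{sec:prelim} fixes notation. Sec.~\ref{sec:main} states the
results and explains the argument. The appendices contain the complete
proofs.

\section{Preliminaries}\label{sec:prelim}
All alphabets are finite and logarithms are natural. Fix a joint
distribution $P_{X,Y}$, let $\cX$ be the support of $P_X$, and write
\[
 W_y(x)=P_{Y|X}(y|x),\qquad x\in\cX .
\]
Products of vectors are entrywise, and $\nm{\cdot}$ is the $\ell_\alpha$
norm. For $1<\alpha\le\infty$ put
\[
 r=1-1/\alpha\in(0,1].
\]

\begin{definition}[\cite{Arimoto,Sibson}]
For a distribution $Q$ on $\cX$ and $1<\alpha\le\infty$, the Arimoto
and Sibson mutual informations of $Q$ across the channel $W$ are
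\begin{align}
 I^{\rm A}_\alpha(Q,W)&=\frac1r\log\frac{\sum_y\nm{QW_y}}{\nm{Q}},
 \label{eq:arimoto}\\
 I^{\rm S}_\alpha(Q,W)&=\frac1r\log\sum_y
 \Big(\sum_xQ(x)W_y(x)^\alpha\Big)^{1/\alpha}.\label{eq:sibson}
\end{align}
For $\alpha=\infty$, the $y$th term in \eqref{eq:sibson} is read as
$\max_{x:Q(x)>0}W_y(x)$.
\end{definition}

We use two textbook facts. The first is H\"older's inequality for the
conjugate exponents $\alpha$ and $1/r$: for every vector $v\ge0$,
\begin{equation}\label{eq:holder}
 \max_s\sum_u v(u)s(u)^r=\nm{v},
\end{equation}
where $s$ ranges over probability distributions. Indeed,
$\lVert s^r\rVert_{1/r}=1$, and for $v\ne0$ equality holds at
$s\propto v^\alpha$, or at a point mass on a largest entry of $v$ if
$\alpha=\infty$. The second fact, needed only for $\alpha=1$, is that
$I(U;Y)\le I(X;Y)$ for every Markov chain $U-X-Y$
\cite[Thm.~2.8.1]{Cover}.

\section{Leakage Measures and Channel Capacity}\label{sec:main}
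\subsection{$\alpha$-Leakage}
An adversary who sees $Y=y$ announces a distribution $S(\cdot|y)$ on
the alphabet of $U$. An adversary who sees nothing announces a single
distribution $s$.

\begin{definition}[{\cite[Def.~5]{Liao}}]
For $1<\alpha<\infty$, the $\alpha$-leakage of $U$ through $Y$ is
\begin{equation}\label{eq:def}
 \cL_\alpha(U\to Y)=\frac1r\log
 \frac{\max_S\E[S(U|Y)^r]}{\max_s\E[s(U)^r]}.
\end{equation}
Its values at $\alpha=1$ and $\alpha=\infty$ are the limits of
\eqref{eq:def}.
\end{definition}

The next lemma is \cite[Thm.~1]{Liao}. Appendix~\ref{app:lemma} derives
it from \eqref{eq:holder}.

\begin{lemma}\label{lem:norm}
For $1<\alpha\le\infty$, equation \eqref{eq:def} holds, its denominator
is $\nm{P_U}$, and
\begin{equation}\label{eq:norm}
 \cL_\alpha(U\to Y)=\frac1r\log
 \frac{\sum_y\nm{P_{U,Y}(\cdot,y)}}{\nm{P_U}}.
\end{equation}
Moreover, $\cL_1(U\to Y)=I(U;Y)$.
\end{lemma}

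\subsection{Maximal $\alpha$-Leakage}
\begin{definition}[{\cite[Def.~6]{Liao}}]
For $1\le\alpha\le\infty$,
\[
 \cL^{\max}_\alpha(X\to Y)=\sup_{U-X-Y}\cL_\alpha(U\to Y),
\]
where $P_{X,Y}$ is fixed and $U$ may have any finite alphabet.
\end{definition}

\begin{theorem}[{\cite[Thm.~2]{Liao}}]\label{thm:main}
For $1<\alpha\le\infty$,
\begin{equation}\label{eq:main}
 \cL^{\max}_\alpha(X\to Y)=\sup_QI^{\rm A}_\alpha(Q,W)
 =\sup_QI^{\rm S}_\alpha(Q,W),
\end{equation}
where $Q$ ranges over all distributions on $\cX$. For $\alpha=\infty$
this value is $\log\sum_y\max_{x\in\cX}W_y(x)$. For $\alpha=1$,
\[
 \cL^{\max}_1(X\to Y)=I(X;Y).
\]
\end{theorem}

Appendix~\ref{app:main} gives the proof, which rests on two properties
of the $\ell_\alpha$ norm. First, a block of coordinates can be replaced
by its norm without changing the total. Once each value of $U$ has been
assigned an input letter, this collapses $P_U$ to a vector on $\cX$ and
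gives the upper bound. Second, a unit of mass spread evenly over $m$
symbols has norm $m^{-r}$, which tends to $0$. Any unwanted part of
$P_X$ can therefore be hidden in noise. The ratio in
\eqref{eq:arimoto} is scale invariant, so it does not matter how small
the remaining part is. This gives the lower bound.

\begin{remark}
The construction is quantitative. Let $\epsilon=\min_{x\in\cX}P_X(x)$.
Since $\nm{Q}\ge|\cX|^{-r}$, the bound \eqref{eq:lower} below shows
that a feature with $|\cX|+m$ values has $\alpha$-leakage at least
\[
 I^{\rm A}_\alpha(Q,W)-\frac1r\log
 \Big(1+\frac1\epsilon\Big(\frac{|\cX|}{m}\Big)^{r}\Big).
\]
It also shows why $\alpha=1$ is different: at $r=0$ the noise term
$m^{-r}$ no longer vanishes.
\end{remark}

The limit in the lower bound cannot be avoided, because the supremum
over $U$ need not be attained.

\begin{example}
Let $1<\alpha<\infty$ and $\cX=\{0,1,2\}$. Let $Y=X$ if $X\in\{0,1\}$,
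and let $Y$ be a fair bit if $X=2$. For any $U-X-Y$, some value of $U$
is compatible with $X=2$, and hence with both values of $Y$. Therefore
\[
 \sum_y\nm{P_{U,Y}(\cdot,y)}\le2^r\nm{P_{U,Y}}<2^r\nm{P_U},
\]
so $\cL_\alpha(U\to Y)<\log2$. Yet the uniform distribution $Q$ on
$\{0,1\}$ has $I^{\rm A}_\alpha(Q,W)=\log 2$, so the supremum over $U$
is $\log2$.
\end{example}

\section{Conclusion}
The capacity formula for maximal $\alpha$-leakage follows from
H\"older's inequality and two elementary constructions. Selection shows
that no randomized feature leaks more than the input itself does under
the worst prior. Erasure shows that every prior on the support of $X$
can be imitated by a randomized feature under the true one.

\appendices
\section{Proof of Lemma~\ref{lem:norm}}\label{app:lemma}
\begin{proof}
Apply \eqref{eq:holder} to $P_U$, and to $P_{U,Y}(\cdot,y)$ for each
$y$. For all $1<\alpha\le\infty$, this identifies the denominator and
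numerator in \eqref{eq:def} with those in \eqref{eq:norm}. The
expression in \eqref{eq:norm} is continuous at $\alpha=\infty$, so both
formulas hold there too.

At $\alpha=1$, the numerator and denominator in \eqref{eq:norm} both
equal $1$. The derivative of $\nm{v}$ at $\alpha=1$ is
$\sum_uv(u)\log(v(u)/\lVert v\rVert_1)$, with zero terms omitted. Their
derivatives are thus $-H(U|Y)$ and $-H(U)$. Since $r\sim\alpha-1$, the
limit of \eqref{eq:norm} is $H(U)-H(U|Y)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
\begin{proof}
For $\alpha=1$, Lemma~\ref{lem:norm} gives
$\cL_1(U\to Y)=I(U;Y)\le I(X;Y)$, with equality at $U=X$.

Now let $1<\alpha\le\infty$ and $C=\sup_QI^{\rm A}_\alpha(Q,W)$. By
\eqref{eq:arimoto} and scaling, every vector $q\ge0$ on $\cX$ satisfies
\begin{equation}\label{eq:C}
 \sum_y\nm{qW_y}\le e^{rC}\nm{q}.
\end{equation}

\textbf{Upper bound (selection).} Fix $U-X-Y$ and a strategy $S$. For
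each $u$, let $\phi(u)$ be a letter $x\in\cX$ that maximizes
$\sum_yW_y(x)S(u|y)^r$. Let $q(x)$ be the $\ell_\alpha$ norm of $P_U$
restricted to $\phi^{-1}(x)$, or $0$ if that set is empty. Computing
norms block by block gives
\begin{equation}\label{eq:block}
 \nm{P_U}=\nm{q},\qquad \nm{P_U\,(W_y\circ\phi)}=\nm{qW_y}.
\end{equation}
Hence
\begin{align}
 \E[S(U|Y)^r]&=\sum_{u,x}P_{U,X}(u,x)\sum_yW_y(x)S(u|y)^r\label{eq:u1}\\
 &\le\sum_y\sum_uP_U(u)W_y(\phi(u))S(u|y)^r\label{eq:u2}\\
 &\le\sum_y\nm{qW_y}\;\le\;e^{rC}\nm{P_U},\label{eq:u3}
\end{align}
where \eqref{eq:u1} is the Markov property, \eqref{eq:u2} is the choice
of $\phi$, and \eqref{eq:u3} uses \eqref{eq:holder}, \eqref{eq:block},
and \eqref{eq:C}. Since $\nm{P_U}$ is the denominator in
\eqref{eq:def}, we get $\cL_\alpha(U\to Y)\le C$.

\textbf{Lower bound (erasure).} Fix a distribution $Q$ on $\cX$ and an
integer $m\ge1$, and put $\epsilon=\min_{x\in\cX}P_X(x)>0$. Given
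$X=x$, and independently of $Y$, set $U=x$ with probability
$\epsilon Q(x)/P_X(x)\le1$. Otherwise draw $U$ uniformly from $m$ new
symbols.

Then $U-X-Y$. On $\cX$ we have $P_U=\epsilon Q$ and
$P_{U,Y}(\cdot,y)=\epsilon QW_y$. The new symbols have probability at
most $1/m$ each, so their block of $P_U$ has norm at most $m^{-r}$. In
\eqref{eq:norm}, drop the new symbols from the numerator and apply the
triangle inequality to the denominator:
\begin{equation}\label{eq:lower}
 \cL_\alpha(U\to Y)\ge\frac1r\log
 \frac{\epsilon\sum_y\nm{QW_y}}{\epsilon\nm{Q}+m^{-r}}.
\end{equation}
The right side tends to $I^{\rm A}_\alpha(Q,W)$ as $m\to\infty$. Since
$Q$ was arbitrary, $\cL^{\max}_\alpha(X\to Y)=C$.

\textbf{The Sibson form.} It remains to check the classical second
equality in \eqref{eq:main} (see \cite[Thm.~5]{Verdu}). For
$\alpha<\infty$, the map $Q\mapsto Q'=Q^\alpha/\nm{Q}^\alpha$ is a
bijection of the distributions on $\cX$, and substitution gives
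$I^{\rm A}_\alpha(Q,W)=I^{\rm S}_\alpha(Q',W)$. For $\alpha=\infty$,
both \eqref{eq:arimoto} and \eqref{eq:sibson} are at most
$\log\sum_y\max_{x\in\cX}W_y(x)$, with equality for uniform $Q$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Issa} I.~Issa, A.~B. Wagner, and S.~Kamath, ``An operational
approach to information leakage,'' \emph{IEEE Trans. Inf. Theory},
vol.~66, no.~3, 2020. arXiv:1807.07878.

\bibitem{Liao} J.~Liao, O.~Kosut, L.~Sankar, and F.~P. Calmon,
``Tunable measures for information leakage and applications to
privacy-utility tradeoffs,'' \emph{IEEE Trans. Inf. Theory}, vol.~65,
no.~12, 2019. arXiv:1809.09231.

\bibitem{Gilani} A.~Gilani, G.~R. Kurri, O.~Kosut, and L.~Sankar, ``An
alphabet of leakage measures,'' in \emph{IEEE Inf. Theory Workshop},
2022. arXiv:2211.15453.

\bibitem{GilaniJ} A.~Gilani, G.~R. Kurri, O.~Kosut, and L.~Sankar,
``Unifying privacy measures via maximal $(\alpha,\beta)$-leakage
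(M$\alpha$beL),'' arXiv:2304.07456, 2023.

\bibitem{KurriJ} G.~R. Kurri, L.~Sankar, and O.~Kosut, ``An operational
approach to information leakage via generalized gain functions,''
arXiv:2209.13862, 2022.

\bibitem{Zarrabian} M.~A. Zarrabian and P.~Sadeghi, ``An extension of
the adversarial threat model in quantitative information flow,''
arXiv:2409.04108, 2024.

\bibitem{Kamatsuka} A.~Kamatsuka and T.~Yoshida, ``A generalized
leakage interpretation of alpha-mutual information,''
arXiv:2601.09406, 2026.

\bibitem{Wang} S.~Wang, Z.~Lin, and G.~Fanti, ``Statistic maximal
leakage,'' arXiv:2411.18531, 2024.

\bibitem{Kurri} G.~R. Kurri, O.~Kosut, and L.~Sankar, ``A variational
formula for infinity-R\'enyi divergence with applications to
information leakage,'' in \emph{IEEE Int. Symp. Inf. Theory}, 2022.
arXiv:2202.06040.

\bibitem{Alvim} M.~S. Alvim, K.~Chatzikokolakis, A.~McIver, C.~Morgan,
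C.~Palamidessi, and G.~Smith, ``Additive and multiplicative notions of
leakage, and their capacities,'' in \emph{IEEE Computer Security
Foundations Symp.}, 2014, pp.~308--322.

\bibitem{Saeidian} S.~Saeidian, G.~Cervia, T.~J. Oechtering, and
M.~Skoglund, ``Pointwise maximal leakage,'' arXiv:2205.04935, 2022.

\bibitem{Arimoto} S.~Arimoto, ``Information measures and capacity of
order $\alpha$ for discrete memoryless channels,'' in \emph{Topics in
Information Theory} (2nd Colloq., Keszthely, 1975), 1977.

\bibitem{Sibson} R.~Sibson, ``Information radius,'' \emph{Z.
Wahrscheinlichkeitstheorie verw. Gebiete}, vol.~14, pp.~149--160, 1969.

\bibitem{Cover} T.~M. Cover and J.~A. Thomas, \emph{Elements of
Information Theory}, 2nd ed. Wiley, 2006.

\bibitem{Verdu} S.~Verd\'u, ``$\alpha$-mutual information,'' in
\emph{Information Theory and Applications Workshop}, 2015, pp.~1--6.
\end{thebibliography}
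\end{document}
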